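\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\tO}{\tilde{O}}
\newcommand{\mat}{\mathbf{M}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\defi}{\operatorname{def}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{\Large\bf Path-Matchings and Matroid Intersection over Different Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvey (FOCS 2006) showed how to construct a basic path-matching in $\tO(n^\omega)$ time,
provided that the two matroids are represented over one field.
Without this hypothesis the best known bound is $O(n^{5/2+\epsilon})$, even for the special
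case of matroid intersection (Hamada, 2026). The exponent $5/2$ is that of the
Hopcroft--Karp search, and faster matrix multiplication does not lower it.

We give a randomized algorithm that works for any two fields and runs in
$O(n^{37/15+\epsilon})=O(n^{2.47})$ time. More precisely, an instance with $n$ vertices and
$t$ terminals on each side is solved in $O(n^{\omega+\epsilon}+t^{37/15+\epsilon})$ time.
To our knowledge this is the first exponent below $5/2$ for the intersection of two arbitrary
linear matroids.
\end{abstract}

\section{Introduction}

The basic path-matching problem of Cunningham and Geelen \cite{CG} contains both
non-bipartite matching and matroid intersection. For linear matroids, Harvey \cite{Harvey}
gave a randomized algorithm that solves it in $\tO(n^\omega)$ time, where $n$ is the number
of vertices and $\omega$ is the matrix multiplication exponent.
His algorithm places both representations in one determinant, so they must be over the same
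field. This is a real restriction: no field represents both the Fano and the non-Fano matroid.
Later exact algebraic algorithms, such as that of Cheung, Kwok and Lau \cite{CKL}, share it.

Augmenting path algorithms need no common field. Iwata and Takazawa \cite{IT} gave one
for a generalization of basic path-matchings. For the intersection of linear matroids with $n$
elements and rank $r$, Cunningham \cite{Cunningham} adapted the method of Hopcroft and Karp
\cite{HK}, and Gabow and Xu \cite{GX} accelerated the matrix updates. Hamada \cite{Hamada}
recently reached $O(nr^{3/2+\epsilon})$ time, using the matrix multiplication bounds of 2026.
At this point the updates are no more expensive than the search itself, which consists of
$\sqrt r$ passes over a graph with $nr$ arcs. Faster algorithms are known if an approximate
solution is acceptable \cite{Terao}.

For bipartite matching the Hopcroft--Karp bound has been beaten without determinants,
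both by interior point methods \cite{CKLPPS} and combinatorially \cite{CK,BBST}.
These methods work with a graph that changes only along the augmenting path.
The exchange graph of a matroid behaves differently. For example, one pivot
turns the matrix with zeros on the diagonal and ones elsewhere into a matrix that is diagonal
outside two rows and columns. A graph that looks highly connected may thus fall apart
after a single augmentation.

\subsection{Our results}

We prove the following two theorems. Time counts operations in the two fields and on words
of $O(\log n)$ bits. The algorithms are randomized and succeed with high probability.

\begin{theorem}\label{thm:mi}
Let $\mat_1$ and $\mat_2$ be matroids on $n$ elements, given by matrices with at most $n$ rows
over arbitrary fields $\bF_1$ and $\bF_2$. For every $\epsilon>0$, a maximum common independent
set can be found in $O(n^{37/15+\epsilon})$ time.
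\end{theorem}

\begin{theorem}\label{thm:bpm}
Consider a basic path-matching instance with $n$ vertices and $t$ terminals on each side, whose
matroids are represented over arbitrary fields $\bF_1$ and $\bF_2$. For every $\epsilon>0$, one
can construct a basic path-matching, or determine that none exists, in
$O(n^{\omega+\epsilon}+t^{37/15+\epsilon})$ time.
\end{theorem}

Thus the common-field hypothesis can be dropped from Harvey's theorem, at the price of raising the
exponent to $37/15<2.47$. When $t\le n^{0.91}$ our bound is $O(n^{9/4+\epsilon})$, as is
Harvey's with the present bound on $\omega$. The statement one would most like is
$O(n^{\omega+\epsilon})$ for all $t$, and we do not prove it. Nor does Theorem~\ref{thm:mi}
take advantage of small rank: Hamada's bound remains at least as good when $r\le n^{44/45}$.

The hard case occurs when about $\sqrt n$ augmentations remain. We treat it with two ideas.
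First, suppose that the elements are arranged in a sequence of small blocks and that every prefix
of the sequence is a cut of low rank. We run a relabeling algorithm in which blocks may use only
certain periodic sets of labels. Most relabeling steps then concern few elements,
and the labels remain valid under pivoting.

Second, we find a sub-instance that has such an arrangement and still admits many augmentations.
We pretend that each large block is a single vertex, and check this pretence only where it is
used. A unit of flow that enters a large block is sent to a random nearby element, and a unit
that leaves is drawn from one. These random elements are later joined in batches. If many of
them cannot be joined, then a large part of the block can be split off along a cut of low rank.

Several ingredients come from earlier work. Relabeling algorithms for matroids are described by
Frank and Mikl\'os \cite{FM}. Contracting well-connected pieces, and scanning arcs less often when
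they are long in an approximate topological order, are ideas from graph algorithms
\cite{GR,BPW,CK,BBST}. Our light elements follow the low-diameter decomposition
of \cite{BNW}. We also use lazy matrix updates \cite{GX,Hamada}, Freivalds' zero test
\cite{Freivalds}, a sample compression argument \cite{LW}, and the auction of Blikstad and Tu
\cite{BT}.

\subsection{Notation and Basic Facts}

The submatrix of $C$ with rows $I$ and columns $J$ is $C[I,J]$, and $*$ stands for all rows or
all columns. The complement of a set $S$ is $\bar S$. Logarithms are to base $2$, and $n$ is
assumed to be large. The notation $\tO$ hides powers of $\log n$, and $O^*$ hides a factor
$n^\epsilon$ for an arbitrarily small fixed $\epsilon>0$. High probability means probability
$1-n^{-c}$ for any fixed $c$.

\begin{fact}\label{fact:mm}
Over every field, two $n\times n$ matrices can be multiplied in $O^*(n^{9/4})$ time, and a matrix
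product with dimensions $n,n,\sqrt n$, in any order, takes $O^*(n^2)$ time.
\end{fact}

These bounds come from \cite{OpenAI} and subsequent preprints. We use them as recorded by Hamada
\cite[Section 1.2]{Hamada}, whose exponent rests on the same results.
Tensoring the two algorithms shows that a product with dimensions $n,n,\beta$, where
$\sqrt n\le\beta\le n$, takes $O^*(n^{7/4}\beta^{1/2})$ time.
Inverses and lexicographically first column bases reduce to multiplication \cite{IMH}.
For matroid terminology we refer to Schrijver \cite{Schrijver}.

\section{Exchange Graphs}

\subsection{Definitions}

Let $E$ be the ground set. Put $\nat_1=\mat_1$ and let $\nat_2$ be the dual of $\mat_2$.
A \emph{state} is a pair $B=(B_1,B_2)$, where $B_i$ is a base of $\nat_i$.
The set $B_1\setminus B_2$ is independent in $\mat_1$ and $\mat_2$, and it is a largest such set
when $|B_1\cup B_2|$ is maximum. The \emph{deficiency} $\defi(B)$ is the amount by which
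$|B_1\cup B_2|$ falls short of its maximum. The elements of $B_1\cap B_2$ are \emph{sources},
and those outside $B_1\cup B_2$ are \emph{sinks}.

The \emph{tableau} $C_i$ is the $E\times E$ matrix over $\bF_i$ whose column $v$, for
$v\notin B_i$, expresses $v$ in the base $B_i$. Its other entries are zero.
The \emph{exchange graph} has an arc $u\to v$ whenever $C_i[u,v]\ne0$ for some $i$.
The \emph{cut rank} of $S\subseteq E$ is
\[
f_B(S)~=~\sum_{i}\rank C_i[S,\bar S]~=~\sum_i\big(r_{\nat_i}(\bar S)-|B_i\cap\bar S|\big).
\]
In this notation the matroid union theorem says that
\begin{equation}\label{eq:minmax}
\defi(B)~=~\min_{S\subseteq E}\big(f_B(S)+\#\{\text{sources outside }S\}+\#\{\text{sinks in }S\}\big).
\end{equation}

The set $(B_i\setminus I)\cup J$ is a base exactly when $H=C_i[I,J]$ is non-singular.
Outside the rows and columns indexed by $I\cup J$, its tableau agrees with
\begin{equation}\label{eq:pivot}
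C_i-C_i[*,J]\,H^{-1}\,C_i[I,*].
\end{equation}
Its $[J,I]$ block is $H^{-1}$. The rest of its new rows $J$ and new columns $I$ are read from
$H^{-1}C_i[I,*]$ and $-C_i[*,J]H^{-1}$. This operation is a \emph{pivot}.

A path $u_0,\dots,u_m$ is \emph{chordless} if there is no arc $u_a\to u_b$ with $b>a+1$.
Assign each arc of such a path to the first tableau that contains it. The arcs assigned to one
tableau form the diagonal of a triangular submatrix, so we may pivot on all of them, together or
one after another. We call this an \emph{exchange} along the path. Paths with no arcs are allowed.
An exchange from a source to a sink lowers the deficiency by one. Define
\[
\Delta_S(u,v)~=~[u\in S]-[v\in S].
\]
By the second formula for $f_B$, an exchange from $u$ to $v$ decreases the cut rank of $S$ by exactly
$\Delta_S(u,v)$.

For $Y\subseteq E$, the matrices $C_i[Y,Y]$ are the tableaux of a state in a pair of minors on $Y$.
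We call this the \emph{restriction} of $B$ to $Y$. Its exchanges are also exchanges of $B$.
Write $f_Y(S)$ for the cut rank of $S\cap Y$ in the restriction.

We will work with several \emph{copies} of $B$, each changed by its own exchanges.
Cut ranks are non-negative. Hence, if one copy is changed along paths from $u_a$ to $v_a$ that
all lie in $Y$, then
\begin{equation}\label{eq:cap}
\sum_a\Delta_S(u_a,v_a)~\le~f_Y(S)~\le~f_B(S)\qquad\text{for all }S\subseteq E.
\end{equation}
The exchange graph of a family of copies is the union of their graphs, and its cut rank is the sum
of their cut ranks. Exchanges in a family are defined as above.

\subsection{Labels}

Fix positive integers $K$, $\sigma$ and $\Lambda\ge2$. A \emph{label} is a non-negative integer,
written as
\[
\ell=(pK+j)\sigma+i,\qquad 0\le j<K,\quad 0\le i<\sigma.
\]
We call $p$ its \emph{period}, $j$ its \emph{cell}, and $p\sigma+i$ its \emph{height}.
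The $\sigma$ labels with a given period and cell form a \emph{level}.

The elements are partitioned into \emph{nodes}. Each node has a non-empty set of allowed cells,
and a label is allowed if its cell is. Each node carries an allowed label, which its elements
share. Let $\ell(u)$ be the label of $u$, and let $\ell^-(u)$ be the largest smaller label allowed
to $u$, or $-1$ if there is none. The labels are \emph{valid} if
\[
\ell(v)\ge\ell^-(u)\qquad\text{for every arc }u\to v.
\]
Giving every node its least allowed label is valid. A path is \emph{steep} if its labels strictly
decrease and each element has the least label among the out-neighbours of its predecessor.
A steep path is chordless.

\begin{lemma}\label{lem:valid}
The following operations preserve validity.
\begin{enumerate}
\item \emph{Raising} a node to its next allowed label, if it has no arc to a smaller label.
\item Splitting a node or shrinking its set of allowed cells, and rounding labels up to allowed ones.
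\item An exchange along a steep path.
\end{enumerate}
\end{lemma}
\begin{proof}
No label ever decreases. In (1) the new value of $\ell^-$ is the old label, and in (2) the value of
$\ell^-$ does not increase.

For (3), let $m(u)$ be the least label among $u$ and its out-neighbours.
It suffices to show that no $m(u)$ decreases. Perform the pivots one at a time, and let $x\to y$
be the next one. By induction and steepness, $m(x)=\ell(y)$. If this pivot creates an arc $u\to v$,
then beforehand $u=y$ or $u\to y$, and also $v=x$ or $x\to v$.
Therefore $\ell(v)\ge m(x)=\ell(y)\ge m(u)$.
\end{proof}

\begin{lemma}\label{lem:cert}
Consider valid labels for a family with $\nu$ tableaux and cut rank $f$. Let $P_j$ be the set of
elements whose label has cell at most $j$, and suppose that $f(P_j)\le\rho$ for all $j$.
Then some set $S$ contains all elements of period at least $\Lambda$, contains none of period $0$,
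and satisfies
\[
f(S)~\le~\frac{\nu n}{(\Lambda-1)\sigma}+\frac{K\rho}{\Lambda-1}.
\]
\end{lemma}
\begin{proof}
Let $D$ denote height, and let $u\to v$ be an arc with $D(u)\ge1$. By validity, $\ell(v)$ is at least
the label that has height $D(u)-1$ and the same cell as $\ell(u)$. Hence $D(v)\ge D(u)-\sigma$.
Moreover $D(v)\ge D(u)-1$, unless the cell of $v$ is greater than that of $u$.

For $\sigma\le\theta\le\Lambda\sigma$ let $S_\theta=\{u:D(u)\ge\theta\}$, and let
$E_\theta=\{u:\theta\le D(u)<\theta+\sigma\}$. Fix a tableau $C$.
In $C[S_\theta,\bar S_\theta]$, delete the rows of height $\theta$ and group the others by cell.
This gives
\[
\rank C[S_\theta,\bar S_\theta]~\le~\#\{u:D(u)=\theta\}
+\sum_j\rank C[P_j\cap E_\theta,\ \bar P_j\cap E_{\theta-\sigma}].
\]
Fix $j$ and let $\theta$ run through one residue class modulo $\sigma$. No arc loses more than
$\sigma$ in height, so the matrices on the right are the diagonal blocks of a block triangular
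submatrix of $C[P_j,\bar P_j]$. Their ranks sum to at most $\rank C[P_j,\bar P_j]$.
Consequently $\sum_\theta f(S_\theta)\le\nu n+\sigma K\rho$, and the best $S_\theta$ has the
required properties.
\end{proof}

\subsection{Lazy Tableaux}

Choose $\beta$ with $\sqrt n\le\beta\le n^{3/4}$. We store each tableau as $C=C^0+\Phi\Psi$, where
$C^0$ is explicit and the inner dimension of the product is $O(\beta)$.

\begin{lemma}\label{lem:lazy}
A sequence of $N$ exchanges, along paths with $P$ arcs in total, takes
$O^*(Nn\beta+Pn^{7/4}\beta^{-1/2})$ time.
\end{lemma}
\begin{proof}
Divide the pivots into $O(N+P/\sqrt\beta)$ groups of size $m\le\sqrt\beta$. By Fact~\ref{fact:mm},
the $m$ pivot rows and columns of a group can be computed in $O^*(n\beta)$ time. From them,
\eqref{eq:pivot} and the new rows and columns give an update of rank at most $3m$ in $O(nm^2)$ time.
We append it to $\Phi$ and $\Psi$. When the inner dimension exceeds $\beta$ we add $\Phi\Psi$ to
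$C^0$ and empty the two factors. This happens $O(P/\beta)$ times and costs $O^*(n^{7/4}\beta^{1/2})$
each time. Finally, $n\beta^{1/2}\le n^{7/4}\beta^{-1/2}$.
\end{proof}

Order the nodes by label, breaking ties by index.

\begin{lemma}\label{lem:query}
Suppose that there are $O(q)$ levels, each with $O(q)$ nodes, where $q\ge\beta$.
After $\tO(n^2)$ preparation, and without changing the bound of Lemma~\ref{lem:lazy}, we can with
high probability do the following.
\begin{enumerate}
\item \emph{Query} a node for the least node that receives an arc from it, in $\tO(q)$ time.
\item Change the label of a node, in $\tO(\beta)$ time within a level and $\tO(n)$ time otherwise.
\item Split one element off a node, or find the first arc from one given node to another,
in $\tO(n)$ time.
\end{enumerate}
If all nodes are single elements and we work in the subgraph induced by a set $X$, then queries and
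arbitrary label changes take $\tO(|X|+\beta)$ time, with no assumption on levels.
\end{lemma}
\begin{proof}
Choose random vectors $y,z\in\{0,1\}^E$, and put $\langle R,R'\rangle=z_R^{\mathsf T}\,C[R,R']\,y_{R'}$.
If $C[R,R']\ne0$ then this value is non-zero with probability at least $1/4$, over any field.
We always evaluate $O(\log n)$ independent pairs $y,z$. An execution in which all zero tests are
answered correctly does not depend on these vectors, so a union bound applies to its tests.

Keep the elements in a balanced search tree, sorted by node. Each tree vertex stores the sums of
$z_u\Phi[u,*]$ and of $y_u\Psi[*,u]$ over its subtree. Then the contribution of $\Phi\Psi$ to
$\langle R,R'\rangle$, for intervals $R$ and $R'$, is available in $\tO(\beta)$ time.
A node is moved in $\tO(\beta)$ time by splitting and joining trees. After each exchange we recompute
the sums in $\tO(n\beta)$ time.

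For $C^0$, store its contribution to $\langle R,R'\rangle$ for every node $R$ and every node or
level $R'$. Also store $C^0[*,R']\,y_{R'}$ for every node $R'$. These tables are rebuilt in
$\tO(n^2)$ time when $C^0$ changes. They are corrected in $\tO(n)$ time when a node changes
level or loses an element.

A query forms prefix sums over the levels and finds, by binary search, the first level that receives
an arc. It then does the same over the nodes of that level. To find an arc from $R$ to $R'$, search
for its tail using $C^0[*,R']\,y_{R'}$, and then for its head using one row of $C^0$.
For the last claim no tables are needed, since the prefix sums can be read from a row of $C^0[X,X]$.
\end{proof}

The last claim applies to several disjoint sets $X$ at once, and by transposition to reversed arcs.
If labels record which elements have been visited, it gives breadth-first search in $X$ at a cost of
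$\tO(|X|+\beta)$ per element found.

\subsection{Walks}

A \emph{walk} keeps a stack of nodes, which initially holds its starting node. If the top node is one
of certain \emph{stopping nodes}, the walk succeeds. Otherwise we query the top node. If the answer
has a smaller label, we push it. If not, we raise the top node and pop it. The walk fails when the
stack is empty. Labels never decrease, so the stack of a successful walk is a steep path.

In \emph{plain routing}, every node is a single element with one allowed cell, and it starts at its
least allowed label. We are given multisets of \emph{origins} and \emph{destinations}. While some
origin has period less than $\Lambda$, we walk from it, with the destinations as stopping nodes.
After a successful walk we exchange along its path and strike off its two ends.

Each element is raised at most $\Lambda\sigma$ times and changes level at most $\Lambda$ times.
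Each path has fewer than $K\Lambda\sigma$ arcs. The number of queries is linear in the number of raises
plus the total length of the paths. The remaining destinations keep their least labels.

\begin{lemma}\label{lem:canon}
In plain routing with $K=\sigma=1$, each path used is the lexicographically first shortest path
between its ends in the current graph. At termination, the distance from any remaining origin to any
remaining destination is at least $\Lambda$.
\end{lemma}
\begin{proof}
By validity, an arc lowers the label by at most one. This gives the second claim. It also shows that
a steep path is shortest, and that every shortest path with the same ends lowers the label at each
step. Queries break ties by index, so the walk finds the first such path.
\end{proof}

\section{Matroid Intersection Algorithm}

Most of this section is devoted to the following lemma, which covers the hard range of deficiencies.

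\begin{lemma}\label{lem:main}
Fix $\epsilon>0$ and let $n^{7/15+\epsilon}\le k\le n^{8/15}$. Given a state $B$ with $\defi(B)\le2k$,
one can compute in $O^*(n^{37/15})$ time a state of no larger deficiency. If $\defi(B)\ge k$, then with
high probability the deficiency decreases by $\Omega(k/\log^2n)$.
\end{lemma}

The algorithm has two stages. The first works on copies of $B$, and its only output is a set $Y$ with
an assignment of cells. The second runs plain routing in the restriction of $B$ to $Y$.
We use $\beta=n^{3/4}$ and
\begin{gather*}
K=\ceil{n^{1/15}},\qquad s=\ceil{n/K},\qquad
\Lambda=\ceil{\frac{k}{K\log^2n}},\qquad \sigma=\ceil{\frac{n\log^6n}{k\Lambda}},\\
\eta=n^{1/5},\qquad h=\ceil{\eta\log n}+1,\qquad \kappa=\ceil{8\log^2n}+3.
\end{gather*}
Note that $\Lambda\le n^{7/15}\le n/k$, so $\Lambda\sigma=\tO(n/k)$.

The labels of the first stage refer to a family of $2\kappa$ \emph{main copies} of $B$.
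There are also $2\kappa$ \emph{auxiliary copies}, in two teams called $+$ and $-$.
Each team has an \emph{out copy}, an \emph{in copy} and $\kappa-2$ \emph{link copies}.
Throughout the first stage, sources and sinks are those of $B$.

\subsection{Blocks and Cores}

We maintain an ordered partition of $E$ into \emph{blocks}, starting with one block. It is only ever
refined. Listing the blocks in order assigns to each an interval of the positions $0,\dots,n-1$.
A block is \emph{large} if it has at least $2s$ elements, and \emph{small} otherwise.

The cells of a large block are those $j$ for which $js$ lies in its interval. A small block that is
cut from a large block $X$ receives one cell. This is the last cell $j$ of $X$ such that $js$ is at most
the first position of the small block, or the first cell of $X$ if there is no such $j$.
Small blocks are never divided, and each of their elements is a separate node.

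The stage is divided into \emph{epochs}, during which the blocks are fixed. In each epoch a large
block $X$ has two growing subsets $U_X$ and $V_X$, initially empty. Their elements are
\emph{detached}. Each detached element is a separate node, and is allowed the first cell and the last
three cells of $X$. The rest of $X$ is one node, the \emph{core} of $X$, and is allowed all cells
of $X$.

Elements will be detached in groups of fewer than $s$, and an epoch ends as soon as it has detached
$s$ elements in total. So $|U_X\cup V_X|<2s$. At the end of an epoch, $X$ is replaced by $U_X$, at
most four pieces of its core, and $V_X\setminus U_X$, in this order. The definitions give three
properties.
\begin{itemize}
\item[(B1)] The set of cells allowed to an element only shrinks. We round labels up as in
Lemma~\ref{lem:valid}(2).
\item[(B2)] If block $X$ precedes block $X'$, then no cell of $X$ exceeds a cell of $X'$.
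Distinct large blocks have disjoint intervals of cells, so there are at most $K$ cores.
\item[(B3)] Each cell $j$ is allowed to $O(s)$ nodes, because a small block with cell $j$ starts
within $s$ of position $js$.
\end{itemize}

\subsection{Tests}

A \emph{forward search} from $u$ in a set $R$ is a breadth-first search in the subgraph induced by $R$.
Let $R_i$ be its ball of radius $i$. The search halts at the first $i$ with
$|R_{i+1}|\le(1+1/\eta)|R_i|$. We call $R_{i+1}$ a \emph{pocket} and $R_{i+1}\setminus R_i$ its
\emph{rim}. The radius never exceeds $h$. The rim is at most a $1/\eta$ fraction of the pocket, and
every arc from the pocket to the rest of $R$ starts in the rim.
A \emph{backward search} is the same with arcs reversed.

Let $u$ lie in the core of $X$. To \emph{test $u$ as an entry}, we run two searches from $u$:
\begin{itemize}
\item a forward search in $X\setminus U_X$, in the out copy of team $+$;
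\item a backward search in the core of $X$, in the in copy of team $-$.
\end{itemize}
To \emph{test $u$ as an exit} we do the same with the teams interchanged.
A search is stopped early once it has found $s$ elements. If both are stopped early, the test
\emph{passes}. If one halts with a pocket before that, the test \emph{fails}. The pocket is then added
to $U_X$ if the search was forward, and to $V_X$ if it was backward.

The two searches run in \emph{lockstep}: they receive equal time while both are running, and an
abandoned search is undone. So a test that fails with a pocket of size $m$ takes $\tO(mn)$ time.
A test that passes takes $\tO(s|X|)$ time.

To \emph{commit} a passed test, we choose for each of its searches one of the $s$ elements found,
uniformly at random. In the copy used by that search, we exchange along the breadth-first path between
$u$ and the chosen element.

\subsection{Tokens}

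We send tokens from sources to sinks, one at a time, using each source and each sink at most once.
Between steps a token rests in a core.

An \emph{advance} is a walk in the main copies whose stopping nodes are the cores and the unused sinks,
with one change. When it stops at a core, the element at which it arrives is tested as an entry.
If this test fails, the core is popped and the walk resumes.
The first stage repeats whichever of the following steps applies.
\begin{enumerate}
\item \emph{There is no token.} Advance from an unused source of period less than $\Lambda$.
If the advance succeeds, launch a token at this source.
\item \emph{The token is in a core that contains an unused sink.} Test that sink as an exit.
\item \emph{The token is in any other core.} Query the core. If it has no arc to a smaller label,
raise it, and \emph{discard} the token if the period increases. Otherwise consider the first arc from
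the core to the node returned. Test its tail as an exit and, in lockstep, advance from its head.
If either fails, abandon the other.
\end{enumerate}
Finding the end of an arc inside a core, by Lemma~\ref{lem:query}(3), counts as part of the test at
that end. An abandoned advance keeps the raises and detachments it has made.

A step whose test and advance succeed yields a steep path, possibly without arcs, from a source or exit
to an entry or sink. We call it a \emph{segment}. We exchange along it in the main copies, commit the
tests at its ends, and move the token to its end. The searches of these tests use different copies, so
the commitments do not interfere. A token is finished when it reaches a sink outside the cores, or
passes the test in (2). If a token enters a core at $u$ and leaves it at $v$, then $(u,v)$ is a
\emph{jump}.

An epoch ends when $\Lambda$ tokens have been finished or discarded in it, or when it has detached $s$
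elements. In the latter case the current step is abandoned and any current token is discarded.
The stage ends, and with it the last epoch, when there is no token and either $k/4$ tokens have been
launched or no unused source has period less than $\Lambda$.

The labels are always valid by Lemma~\ref{lem:valid}. A node containing an unused sink is never raised,
so it has its least allowed label. Likewise a node of period $\Lambda$ has its least allowed label in
that period, so no period exceeds $\Lambda$. By (B3), Lemma~\ref{lem:query} applies with $q=s$.

\subsection{The End of an Epoch}

Team $+$ is meant to carry each jump from its entry to its exit, and team $-$ from its exit to its entry.
Each team now does the following. For a large block $X$, take as origins the random elements chosen in
its out copy for this epoch's jumps in $X$. Take as destinations those chosen in its in copy.
These two multisets have the same size, and we count them as that many \emph{pairs}.

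The team works in rounds, and round $a$ uses link copy $a$. A round visits the large blocks in order.
In block $X$ it runs plain routing on the remaining origins and destinations, in the subgraph induced
by $X$. This routing has its own labels, with one cell, $\sigma=1$, and period bound $2h+1$.

Let $G_X$ be the graph on $X$ when this routing ends. An element is \emph{out-light} if its forward ball
of radius $h$ in $G_X$ has at most $|X|/2$ elements. It is \emph{in-light} if the same holds for its
backward ball. Let $L_X$ be the set of elements that are out-light or in-light.

A round is the last one if it connects at most a $1/(8\log n)$ fraction of the pairs present at its start,
counted over all blocks. Hence $\kappa-2$ link copies suffice. The pairs left after the last round are
\emph{lost}.

The team then defines a \emph{cut} of each large block $X$, using $G_X$ and $L_X$ from its last round.
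Suppose that at least half of $L_X$ is out-light. Repeatedly run a forward search in the remaining part
of $G_X$, from a remaining out-light element, and remove the pocket. These searches are not stopped
early. Continue until no out-light element remains or $|X|/4$ elements have been removed.
The cut places the removed set before the rest. In the other case use in-light elements and backward
searches, and place the removed set after the rest.

Each pocket has at most $|X|/2$ elements. So the smaller side of the cut has at least $|L_X|/4$ elements,
and at least a third as many as the removed set. We divide the core of $X$ by the cut of team $+$, and
then divide each part by the cut of team $-$. These are the four pieces mentioned above.

\subsection{Analysis}

Let $W$ be the set of all elements on paths used in auxiliary copies, including paths without arcs.
Let $Q$ be the union of the rims of all pockets used in detachments or cuts.

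\begin{lemma}\label{lem:count}
The first stage has the following properties.
\begin{enumerate}
\item There are $\tO(K)$ epochs. Cores are raised at most $K\Lambda\sigma$ times and change level
by a raise at most $K\Lambda$ times. Only $o(k)$ tokens are discarded.
\item A token visits each core at most once, and its segments have at most $2K\Lambda\sigma$ arcs.
\item The sets $L_X$ of all last rounds have total size $O(n\log n)$. Also $|Q|=\tO(n/\eta)$ and
$|W|=\tO(Kk\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Detached elements end up in small blocks, so there are at most $k/\Lambda+n/s+1$ epochs.
At any time a cell belongs to at most one core, and the label of that core never decreases.
Hence each label, and each level, is left by a raise of a core at most once.
The number of discarded tokens is therefore at most $K\Lambda+\tO(K)=o(k)$.

Within one period, the labels allowed to different cores form disjoint intervals, by (B2).
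A token rises only inside such an interval, and each segment between cores takes it to a lower interval.
The cores it has left stay above it, and its total rise is at most $K\sigma$. This proves (2).

An element on the smaller side of a cut ends up in a small block or in a block of at most half the
previous size. So the smaller sides have total size $O(n\log n)$. This bounds the sets $L_X$ and the
rims arising from cuts. In tests, an element belongs to at most one forward pocket and one backward
pocket, which bounds the other rims. Finally, there are $O(Kk)$ auxiliary paths, each with at most $2h$
arcs.
\end{proof}

The graphs $G_X$ depend on the random elements that we try to connect. The next proof handles this
dependence by describing the graphs of a last round with few bits.

\begin{lemma}\label{lem:lost}
With high probability, $o(k)$ pairs are lost.
\end{lemma}
\begin{proof}
Fix an epoch, a team and a round number $a$, and condition on everything before the epoch.
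A \emph{description} is a sequence of ordered pairs of elements. By Lemma~\ref{lem:canon}, the
description that lists the ends of the paths of round $a$ determines those paths. It therefore
determines all the sets $L_X$ of that round. There are at most $n^{2q}$ descriptions of length $q$.

Fix a description of length $q$ that can occur, and let $L=\bigcup_XL_X$ be the set it determines.
Let $\xi$ count the team's random choices in this epoch that fall in $L$. At most $2\Lambda$ choices are
made in each block $X$. Given the past, each is uniform on an $s$-element subset of $X$.
So the conditional probabilities of falling in $L$ sum to at most $\lambda=2\Lambda|L|/s$.
It follows that $\mathbb{E}[2^{\xi}]\le e^\lambda\le2^{2\lambda}$.
By Markov's inequality and a union bound, with high probability
\[
\xi~\le~4\Lambda|L|/s+2q\log n+O(\log n)
\]
for all descriptions, rounds, teams and epochs simultaneously.

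Now consider a last round. Suppose that it starts with $m$ pairs and connects $q\le m/(8\log n)$ of them.
In $G_X$, every remaining origin is at distance more than $2h$ from every remaining destination.
Thus either all these origins are out-light, or all these destinations are in-light.
Hence $m-q\le\xi$. Since $2q\log n\le m/4$, we obtain $m=O(\Lambda|L|/s+\log n)$.
By Lemma~\ref{lem:count}, the total loss is $O(\Lambda K\log n)+\tO(K)=o(k)$.
\end{proof}

\begin{lemma}\label{lem:prefix}
If $S$ is a union of initial blocks of the final partition, then $f_B(S)=\tO(n^{1/3}k)$.
\end{lemma}
\begin{proof}
Let $C$ be a tableau of $B$, and write $R^\circ=R\setminus(Q\cup W)$. At the end of an epoch, a block $X$
undergoes at most five splits into ordered pairs $(X',X'')$. The first separates $U_X$ from the rest, the
second separates the core from $V_X\setminus U_X$, and the others come from the cuts. We claim that each
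split satisfies
\begin{equation}\label{eq:split}
\rank C[(X')^\circ,(X'')^\circ]~\le~|W|.
\end{equation}

Suppose that the split comes from forward searches, and let $u\in(X')^\circ$. Then $u$ was in a pocket but
not in its rim. At that moment, in the auxiliary copy concerned, $u$ had no arc to $X''$.
The tableau of this copy was obtained from $C$ by a pivot with $I,J\subseteq W$. By \eqref{eq:pivot},
the row $C[u,(X'')^\circ]$ lies in the row space of $C[W,(X'')^\circ]$. This space does not depend on the
copy or the moment, so \eqref{eq:split} follows. For backward searches the same argument applies to
columns.

Every pair in $S\times\bar S$ is separated by exactly one split, with its first element in $X'$ and its
second in $X''$. In each epoch at most one block meets both $S$ and $\bar S$.
So $C[S^\circ,(\bar S)^\circ]$ is a sum of $\tO(K)$ matrices of rank at most $|W|$. Therefore
\[
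f_B(S)=\tO(|Q|+K|W|)=\tO(n/\eta+K^2\eta k)=\tO(n^{1/3}k).\qedhere
\]
\end{proof}

We will apply Lemma~\ref{lem:cert} twice, with $\nu\le4\kappa$ and $\rho=\tO(n^{1/3}k)$.
As $k\ge n^{7/15+\epsilon}$, its bound is then
\begin{equation}\label{eq:small}
O(k/\log^4n)+\tO(n^{7/15})~=~O(k/\log^4n).
\end{equation}

Let $Y$ be the union of $W$ and the final small blocks. All committed entries and exits belong to $W$.
Hence every path used in the first stage, in any copy, lies in $Y$.

\begin{lemma}\label{lem:flow}
If $\defi(B)\ge k$, then with high probability the restriction of $B$ to $Y$ has deficiency at least
$k/(13\kappa)$.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:lost}. For $S\subseteq E$, let $J(S)$ be the sum of
$\Delta_S(u,v)$ over all jumps $(u,v)$. Let $M(S)$ be the same sum over the ends of all segments.
The error terms below are uniform in $S$.

For a jump $(u,v)$, team $+$ has a path from $u$ to some $z$ in its out copy, and a path from some $z'$ to
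$v$ in its in copy. Write
\[
\Delta_S(u,v)=\Delta_S(u,z)+\Delta_S(z,z')+\Delta_S(z',v).
\]
The sum of the middle terms does not depend on how origins are matched with destinations.
So $J(S)$ equals the sum of $\Delta_S$ over all paths of team $+$, up to an error of one for each lost pair
and each discarded token. The same holds for $-J(S)$ and team $-$. By \eqref{eq:cap},
\begin{equation}\label{eq:jumps}
|J(S)|~\le~\kappa f_Y(S)+o(k).
\end{equation}
Also, $M(S)+J(S)$ telescopes to the sum of $\Delta_S$ over the first and last positions of the tokens.

Let $F$ be the number of tokens launched, and suppose that $F<k/4$. Then every unused source has period
$\Lambda$, and every unused sink has period $0$. The final cut rank of the main family is
\[
f(S)=2\kappa f_B(S)-M(S).
\]
By (B2), each set $P_j$ is a union of initial blocks. There are $O(Kk)$ segments, so
Lemma~\ref{lem:prefix} gives $f(P_j)=\tO(n^{1/3}k)$. By Lemma~\ref{lem:cert} and \eqref{eq:small}, some $S$
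contains all unused sources and no unused sink, and has $f(S)=o(k)$. For this set,
\[
F~\ge~M(S)+J(S)~\ge~2\kappa f_B(S)-\kappa f_B(S)-o(k).
\]
Thus $f_B(S)=o(k)$. Now \eqref{eq:minmax} gives $\defi(B)\le2F+o(k)<k$, a contradiction.

So $F\ge k/4$, and all but $o(k)$ tokens travel between distinct sources and distinct sinks in $Y$.
For any $S\subseteq Y$, inequalities \eqref{eq:cap} and \eqref{eq:jumps} give
\[
k/4-o(k)-\#\{\text{sources in }Y\setminus S\}-\#\{\text{sinks in }S\}
~\le~M(S)+J(S)~\le~3\kappa f_Y(S)+o(k).
\]
The lemma follows from \eqref{eq:minmax}, applied to the restriction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Run the first stage. Give each element of $Y$ the first cell of its final block. As $|W|=\tO(n^{4/5})\le s$,
each cell still has $O(s)$ elements. The second stage runs plain routing in the restriction of $B$ to $Y$,
from its sources to its sinks, with the same $K$, $\sigma$ and $\Lambda$.

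There are at most $2k$ exchanges. So by Lemma~\ref{lem:prefix}, the sets $P_j$ have cut rank
$\tO(n^{1/3}k)$ at termination. By Lemma~\ref{lem:cert}, \eqref{eq:small} and \eqref{eq:minmax}, the
restriction is left with deficiency $O(k/\log^4n)$. If $\defi(B)\ge k$, then Lemma~\ref{lem:flow} shows that
$\Omega(k/\log^2n)$ exchanges were made. Each of them lowers $\defi(B)$ by one.

It remains to bound the time. We list the costs of the first stage. The second has only the first two
kinds of cost, with the same bounds.

\emph{Exchanges.} There are $O(Kk)=O(n^{3/5})$ exchanges, with
$O(kK\Lambda\sigma+Kkh)=\tO(n^{16/15})$ arcs in total. By Lemma~\ref{lem:lazy} they cost
\[
O^*(n^{3/5+7/4}+n^{16/15+11/8})=O(n^{2.45}).
\]

\emph{Walks and labels.} A node that is not a core has at most four cells. With Lemma~\ref{lem:count},
this gives $O(n\Lambda\sigma)$ raises and $O(n\Lambda)$ level changes. At most $n$ tests fail, since each
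failure detaches an element. Apart from abandoned advances, every query can be charged to a raise, a
failed test, a segment, or an arc of a segment. The total cost, including detachments, is
\[
\tO(n\Lambda\sigma\cdot s+n\Lambda\cdot n)=\tO\Big(\frac{n^3}{kK}+\frac{n^2k}{K}\Big)=\tO(n^{37/15}).
\]

\emph{Tests.} Pockets found by tests have total size at most $2n$, so failed tests cost $\tO(n^2)$.
A token commits at most two tests in each block, so committed tests cost $\tO(ksn)=\tO(n^{37/15})$.
The lockstep in step (3) pays for wasted work. If the exit test fails, the advance has used no more time than
that test. If the advance fails, the exit test has used no more time than the advance.
The $\tO(K)$ steps interrupted by the end of an epoch add $\tO(n^2)$ each.

\emph{Ends of epochs.} In one round the walks cost $\tO(h\sum_X|X|^2)=\tO(n^{11/5})$. We form each $G_X$
explicitly and compute its balls of radius $h$ by Boolean matrix powering, in $O^*(n^{9/4})$ time in all.
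The cuts and the rebuilding of data structures take $\tO(n^2)$ time. Over all rounds and epochs this is
$O^*(Kn^{9/4})=O(n^{2.32})$.
\end{proof}

\subsection{The Complete Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:mi}]
We lower the deficiency in four steps. Tableaux are recomputed when needed, in $O^*(n^{9/4})$ time.

\emph{Down to $2n^{9/10}$.} We use an auction in the manner of \cite{BT}. Let $d=\ceil{2n^{1/10}}$.
Each element has an integer $D(v)$, initially $0$. Its price is $\ceil{D(v)/2}$ in $\nat_1$ and
$\lfloor D(v)/2\rfloor$ in $\nat_2$. Each $B_i$ is a cheapest base. While at least $n/d$ sources have
$D(v)<d$, increment $D$ on all such sources. Then recompute both bases greedily, breaking ties in favour of
the old bases. There are at most $d^2$ rounds, which take $O^*(d^2n^{9/4})=O^*(n^{2.45})$ time.

A base element $v$ whose price is unchanged stays in that base. Indeed, every element preceding it in the
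greedy order is spanned by the old base without $v$. An increment changes only one of the two prices, so no
element becomes a sink. Thus all sinks have $D=0$. Since the bases are cheapest, every arc $u\to v$ has
$D(v)\ge D(u)-1$. Choose $1\le\theta\le d$ such that at most $n/d$ elements have $D=\theta$.
Then $S=\{v:D(v)\ge\theta\}$ has cut rank at most $2n/d$, and \eqref{eq:minmax} bounds the final deficiency
by $3n/d\le2n^{9/10}$.

Now let $k=n^{9/10}$. We halve $k$ repeatedly, maintaining $\defi(B)\le2k$.

\emph{While $k\ge n^{8/15}$.} Run plain routing from sources to sinks with $K=\sigma=1$ and
$\Lambda=\ceil{2n/k}+1$. By Lemma~\ref{lem:cert} with $\rho=0$, the deficiency drops to at most $k$.
The walks cost $\tO(n^2\Lambda)=\tO(n^{37/15})$. There are at most $2k$ exchanges, with $O(n)$ arcs in total.
With $\beta=n^{17/30}$, both terms in Lemma~\ref{lem:lazy} are $O^*(n^{37/15})$.

\emph{While $k\ge n^{7/15+\epsilon}$.} Apply Lemma~\ref{lem:main} $O(\log^2n)$ times. With high probability
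the deficiency drops to at most $k$.

\emph{The last $O(n^{7/15+\epsilon})$ augmentations.} Find shortest source--sink paths by breadth-first
search, in $\tO(n^2)$ time each. By \eqref{eq:minmax}, every layer before the first sink has at least
$\defi(B)/2$ elements. So the paths have $O(n\log n)$ arcs in total. With $\beta=n^{3/4}$ the exchanges cost
$O^*(n^{19/8})$.
\end{proof}

\section{Application to Basic Path-Matchings}

An instance is a graph whose vertex set is the disjoint union of $T_1$, $T_2$ and $S$, where $T_1$ and $T_2$
are stable sets of size $t$. Each $T_i$ carries a matroid $\mat_i$ of rank $r$.
A \emph{path-matching between} $A_1\subseteq T_1$ and $A_2\subseteq T_2$ has two parts. The first is a set of
disjoint paths that link $A_1$ onto $A_2$ and have their inner vertices in $S$. The second is a perfect
matching on the rest of $S$. The path-matching is \emph{basic} if each $A_i$ is a base of $\mat_i$.

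\begin{proof}[Proof of Theorem~\ref{thm:bpm}]
We absorb the graph into the first matroid. Let $X$ be the Tutte matrix of the graph. Geelen \cite{Geelen}
showed that $\det X[A_1\cup S,A_2\cup S]\ne0$ exactly when there is a path-matching between $A_1$ and $A_2$.
This holds over every field, because the monomial of a path-matching has coefficient $\pm1$.

Let $Q_1$ be an $r\times t$ representation of $\mat_1$. Let $\Gamma$ be a diagonal matrix of new
indeterminates $\gamma_v$, for $v\in T_1$. Define
\[
Z=\begin{pmatrix}Q_1\,\Gamma\,X[T_1,\,T_2\cup S]\\ X[S,\,T_2\cup S]\end{pmatrix}.
\]
For $A_2\subseteq T_2$ with $|A_2|=r$, the Cauchy--Binet formula gives
\[
\det Z[*,A_2\cup S]~=\sum_{A_1\subseteq T_1,\ |A_1|=r}\pm\det Q_1[*,A_1]\cdot
\det X[A_1\cup S,A_2\cup S]\cdot\prod_{v\in A_1}\gamma_v.
\]
Different terms cannot cancel. So this determinant is non-zero exactly when there is a path-matching between
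$A_2$ and some base of $\mat_1$.

Substitute random values from a subset of $\bF_1$ of large polynomial size, passing to an extension of degree
$O(\log n)$ if necessary. If a basic path-matching exists, then its determinant stays non-zero with high
probability. If the columns $S$ are dependent, we report that there is no solution. Otherwise we contract
them, in $O^*(n^\omega)$ time, to obtain a linear matroid $\mat'$ on $T_2$.

Apply Theorem~\ref{thm:mi} to $\mat'$ and $\mat_2$, repeating $O(\log n)$ times to make the failure probability
polynomially small in $n$. If no common independent set of size $r$ is found, we report that there is no
solution. Otherwise let $A_2$ be such a set. It is the set of $T_2$-ends of some basic path-matching.
Replace $\mat_2$ by the matroid on $T_2$ whose only base is $A_2$. This matroid is representable over $\bF_1$.
Harvey's algorithm \cite{Harvey} for matroids over a common field now constructs the path-matching in
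$\tO(n^\omega)$ time.
\end{proof}

\end{document}
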